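\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{N-1}}
\newcommand{\jb}[1]{\langle #1\rangle}

\newtheorem{defi}{Definition}
\newtheorem{lem}{Lemma}
\newtheorem{thm}{Theorem}
\theoremstyle{remark}
\newtheorem{ex}{Example}

\begin{document}

\begin{center}
{\Large\bf A short proof of the comparison principle\\ for fractional mean curvature flows}
\bigskip

Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}\footnotesize
\noindent\textsc{Abstract.}
We give a short, self-contained proof of Imbert's comparison principle for the level set equation of fractional mean curvature flow with a mobility and a space-dependent driving force. We show directly that the distance from a superlevel set of a subsolution to a sublevel set of a supersolution decays at most exponentially. The comparison principle and the consistency of the level set formulation both follow in a few lines. The kernel needs no Sobolev regularity, and the fronts and the driving force may be unbounded.
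\end{quote}

\section{Introduction}

In this paper, we consider fronts in $\R^N$ whose normal velocity is the sum of a driving force $c(x)$ and of a fractional mean curvature $\kappa$, multiplied by a mobility $\mu$. The curvature is defined through a measure $\nu$ which may be singular at the origin. The corresponding level set equation is
\begin{equation}\label{eq}
\partial_t u=\mu(\widehat{Du})\,\big[c(x)+\kappa[x,u]\big]\,|Du|
\quad\text{in }(0,+\infty)\times\R^N .
\end{equation}
Our aim is to make its uniqueness theory elementary.

\subsection{Motivation and existing results}

\subsubsection*{The level set equation}

Imbert \cite{imbert} introduced \eqref{eq} in view of dislocation dynamics and of fractional reaction-diffusion equations. His central result is a comparison principle for bounded semi-continuous sub- and supersolutions \cite[Theorem~2]{imbert}. Combining it with a stability theorem, he obtains that the moving front does not depend on the function which represents it initially \cite[Theorem~6]{imbert}.

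The proof of comparison has to overcome two obstacles. The subsolution inequality involves a closed superlevel set and the supersolution inequality an open one, so that a \emph{strict} inclusion is needed. Moreover, the term which localizes the argument in $\R^N$ spoils the inclusion.

\subsubsection*{Known proofs}

In \cite{imbert}, the variables are doubled and the two level sets are compared without recentring them at the doubled points $x$ and $y$. The kernel is then translated by $x-y$, and the error is controlled by assuming that the kernel is $W^{1,1}$ away from the origin. This error depends on the radius at which the kernel is truncated. It is absorbed by an exponential weight in time, and the weight in turn restricts the radius. The argument also uses $\|c\|_\infty$ and a second definition of solutions, whose equivalence with the first one is quoted from \cite{sayah}.

Chambolle, Morini and Ponsiglione \cite[Section~3]{cmp} gave another proof within their general theory of non-local curvatures. It relies on semi-continuous extensions of the curvature and on Ilmanen's interposition lemma. It applies to translation invariant equations and to functions which are constant outside a compact set. De Gennaro \cite{dg} extends this method to mobilities and time-dependent forces, and points out that his proof does not readily cover forces depending on $x$.

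\subsection{A new proof}

We prove three results, under assumptions weaker than those of \cite{imbert}:
\begin{itemize}
\item a lower bound on the distance between level sets (Theorem~\ref{thm:dist});
\item the comparison principle (Theorem~\ref{thm:comp});
\item the consistency of the level set formulation (Theorem~\ref{thm:geom}).
\end{itemize}
The last two are immediate consequences of the first.

The main point is that \emph{an arbitrarily small translation removes both obstacles at once}. We localize with a term whose Lipschitz constant is $r^3$, and we move one of the doubled points by a length $r$ towards the other. This gains at least $r^2$ in the quadratic penalization, which beats the localization on the ball of radius $1/r$. We thus get a strict inclusion on a large ball, at the price of translating the kernel by $r$. This price tends to zero for every integrable kernel.

As a result, the exponential weight does not depend on the kernel, and the truncation radius is fixed once and for all. No stability theorem, semi-continuity property of the curvature, sup-convolution or interposition lemma is needed. Beyond calculus and basic measure theory, we only use the continuity of translations in $L^1$.

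\subsubsection*{Comments and related works}

The assumptions of \cite{imbert} ask only that $c$ be Lipschitz continuous, although the proof given there needs $c$ to be bounded. For bounded $c$, our proof ends with Subsection~\ref{ss:uniq}. Subsection~\ref{ss:unbdd} adds a first order argument which covers unbounded $c$, so that the theorem is obtained exactly as stated. We neither use nor reprove the stability and existence theorems of \cite{imbert}.

Several ingredients are borrowed. The doubling of variables is classical \cite{cil}, and the use of closed and open level sets goes back to Slep\v{c}ev \cite{slepcev}. Lemma~\ref{lem:trunc} is a version of the usual splitting of singular operators \cite{sayah,bi}. The idea that the quadratic penalization makes the inclusion strict is already in \cite{imbert}, with the full translation $x-y$. Steep relabelings of solutions are standard in the level set approach \cite{bss}. Distance estimates between fronts are classical too \cite{es,card}. For non-local curvature flows whose force does not depend on $x$, they are \emph{deduced} from the comparison principle in \cite{cnr} and \cite[Corollary~A.8]{cdnv}; we go in the opposite direction. Finally, the dilation of time in Subsection~\ref{ss:unbdd} is in the spirit of Ishii's scaling argument for eikonal equations \cite{ishii}.

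\bigskip
\noindent\textbf{Organization of the article.}
Section~\ref{sec:prelim} contains the assumptions and the definition of the curvature. In Section~\ref{sec:visc}, we recall the notion of solution and prove the distance estimate and the comparison principle. Section~\ref{sec:lsa} deals with consistency.

\medskip
\noindent\textbf{Notation.}
We write $B_\delta$ for the open ball of radius $\delta$ about the origin, $A^c=\R^N\setminus A$, $\hat p=p/|p|$ and $\jb{x}=(1+|x|^2)^{1/2}$. We set $M(p)=\mu(\hat p)|p|$ and $M(0)=0$. Results of \cite{imbert} are numbered as in the arXiv version, where $c$ is called $c_1$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Assumptions}

The following conditions are in force in the whole paper.
\begin{itemize}
\item[(H1)] $\mu:\Sph\to(0,+\infty)$ is continuous.
\item[(H2)] $c:\R^N\to\R$ is Lipschitz continuous with constant $\ell$. We set $L=\ell\|\mu\|_\infty$.
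\item[(H3)] $\nu(dz)=J(z)\,dz$, where $J\ge0$ is integrable on $B_\delta^c$ for all $\delta>0$, and
\[
\omega(\delta):=\sup_{0<|p|\le1}|p|\;\nu\{z\in B_\delta:|p\cdot z|\le|z|^2\}\longrightarrow0
\quad\text{as }\delta\to0 .
\]
\end{itemize}
Conditions (H1) and (H2) are (A1) and (A2) of \cite{imbert}. Let us check that (H3) follows from the conditions (A3) and (A3') used there. These require, among other things, that $\nu=J\,dz$ with $J\in W^{1,1}(B_\delta^c)$ for all $\delta>0$, and that both
\[
\omega_1(\delta)=\sup_{0<\rho<\delta}\rho\,\nu(B_\rho^c),\qquad
\omega_2(\delta)=\sup_{\substack{0<\rho<1\\ e\in\Sph}}\rho\,\nu\{z\in B_\delta:\rho|z\cdot e|\le|z-(z\cdot e)e|^2\}
\]
tend to $0$ with $\delta$. Write $p=2\rho e$ with $e\in\Sph$. If $|p\cdot z|\le|z|^2$ and $|z|<\rho$, then $2\rho|z\cdot e|\le\rho|z\cdot e|+|z-(z\cdot e)e|^2$, so $z$ satisfies the inequality in $\omega_2$. The other points of $B_\delta$ to be considered lie in $B_\rho^c$, and there are none unless $\rho<\delta$. Hence $\omega\le2\omega_1+2\omega_2$.

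\begin{ex}
Every measurable $J$ with $0\le J(z)\le C|z|^{-N-\sigma}$, $\sigma\in(0,1)$, satisfies (H3). Indeed, the set $\{|p\cdot z|\le|z|^2\}$ occupies a fraction $O(\rho/|p|)$ of the sphere of radius $\rho$, so that $\omega(\delta)=O(\delta^{1-\sigma})$.
\end{ex}

\subsection{Fractional mean curvature}

For a smooth function $\phi$ with $p=D\phi(x)\ne0$, we set, as in \cite{imbert},
\begin{align*}
\kappa^*[x,\phi]&=\nu\{z:\phi(x+z)\ge\phi(x),\ p\cdot z\le0\}-\nu\{z:\phi(x+z)<\phi(x),\ p\cdot z>0\},\\
\kappa_*[x,\phi]&=-\kappa^*[x,-\phi].
\end{align*}
Near the origin, these sets are contained in $\{|p\cdot z|\le\Lambda|z|^2\}$ for some $\Lambda\ge|p|$. Their measures are therefore finite by (H3).

Let $\nu_\delta$ be the restriction of $\nu$ to $B_\delta^c$. It is a finite measure, with density $J_\delta\in L^1(\R^N)$. For a Borel set $A$ and $p\in\R^N$, we define the truncated curvature term
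\[
I_\delta(A,p)=M(p)\,\big(\nu_\delta(A)-\nu_\delta\{z:p\cdot z>0\}\big).
\]
Hyperplanes are $\nu_\delta$-negligible, so $p\mapsto\nu_\delta\{z:p\cdot z>0\}$ is continuous for $p\neq0$ by dominated convergence. Since $M$ is continuous and $M(0)=0$, it follows that
\begin{equation}\label{unif}
I_\delta(A,\cdot)\text{ is bounded and uniformly continuous on balls, uniformly in }A.
\end{equation}

\section{Viscosity solutions for \eqref{eq}}\label{sec:visc}

\subsection{Definitions}

We use Definition~1 of \cite{imbert}. All functions are defined on $[0,+\infty)\times\R^N$.

\begin{defi}
An upper semi-continuous function $u$ is a \emph{subsolution} if, whenever $\phi$ is smooth and $u-\phi$ has a global maximum at $(t,x)$ with $t>0$,
\[
\partial_t\phi(t,x)\le M(p)\big(c(x)+\kappa^*[x,\phi(t,\cdot)]\big),\qquad p=D\phi(t,x).
\]
The right-hand side is read as $0$ if $p=0$. A lower semi-continuous function is a \emph{supersolution} if the reverse inequality, with $\kappa_*$ in place of $\kappa^*$, holds at global minima. A bounded function $u$ is a \emph{solution} if its envelopes $u^*$ and $u_*$ are respectively a subsolution and a supersolution.
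\end{defi}

Let $f$ be smooth with $f'>0$. If $u$ is a bounded subsolution (resp.\ supersolution), then so is $f(u)$. Indeed, only the values of $f$ on a compact interval matter, so we may take $f$ to be a diffeomorphism of $\R$. If $\phi$ touches $f(u)$, then $f^{-1}(\phi)$ touches $u$. It has the same level sets as $\phi$, and its first derivatives are those of $\phi$ multiplied by a positive number.

The next lemma replaces the level set of the test function by that of the solution.

\begin{lem}[Truncated inequalities]\label{lem:trunc}
Let $\phi$ be smooth, $t>0$ and $p=D\phi(t,x)$. Let $\Lambda>0$ be such that $|p|\le\Lambda$ and $|\phi(t,x+z)-\phi(t,x)-p\cdot z|\le\Lambda|z|^2$ for all $z$. Let $\delta>0$.
\begin{itemize}
\item[(i)] If $u$ is a subsolution and $u-\phi$ has a global maximum at $(t,x)$, then, with $F=\{z:u(t,x+z)\ge u(t,x)\}$,
\[
\partial_t\phi(t,x)\le c(x)M(p)+I_\delta(F,p)+\|\mu\|_\infty\Lambda\,\omega(\delta).
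\]
\item[(ii)] If $v$ is a supersolution and $v-\phi$ has a global minimum at $(t,x)$, then, with $O=\{z:v(t,x+z)>v(t,x)\}$,
\[
\partial_t\phi(t,x)\ge c(x)M(p)+I_\delta(O,p)-\|\mu\|_\infty\Lambda\,\omega(\delta).
\]
\end{itemize}
\end{lem}

\begin{proof}
(i) We may assume that $p\ne0$ and $\phi(t,x)=u(t,x)$. Let $K\subset F^c$ be compact. By upper semi-continuity, there is $\lambda<u(t,x)$ such that $\{t\}\times(x+K)$ lies in the open set $\{u<\lambda\}$. Take a smooth function $0\le\zeta\le1$, compactly supported in this open set and equal to $1$ on $\{t\}\times(x+K)$.

The function $\tilde\phi=(1-\zeta)\phi+\zeta\lambda$ lies above $u$ and equals $\phi$ near $(t,x)$, so it is a test function. The set $S=\{z:\tilde\phi(t,x+z)\ge\tilde\phi(t,x)\}$ does not meet $K$, and $\phi(t,x+z)\ge\phi(t,x)$ for $z\in S$. In particular, $z\in S$ and $p\cdot z\le0$ imply $|p\cdot z|\le\Lambda|z|^2$. Splitting at $|z|=\delta$, we get
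\[
\kappa^*[x,\tilde\phi(t,\cdot)]\le\nu\{z\in B_\delta:|p\cdot z|\le\Lambda|z|^2\}+\nu_\delta(K^c)-\nu_\delta\{z:p\cdot z>0\}.
\]
The first term on the right is at most $\Lambda\omega(\delta)/|p|$. We insert this in the subsolution inequality and let $K$ exhaust the open set $F^c$.

(ii) Apply (i) to $-v$, which is a subsolution for the data $\mu(-\,\cdot)$ and $-c$. For $p\neq0$, we have $\nu_\delta(O^c)-\nu_\delta\{p\cdot z<0\}=\nu_\delta\{p\cdot z>0\}-\nu_\delta(O)$, and the result follows.
\end{proof}

\subsection{Uniqueness results}\label{ss:uniq}

The following statement contains \cite[Theorem~2]{imbert}, where $u_0$ is bounded and Lipschitz continuous.

\begin{thm}[Comparison principle]\label{thm:comp}
Assume (H1)--(H3). Let $u$ be a bounded subsolution and $v$ a bounded supersolution of \eqref{eq}. If $u(0,\cdot)\le u_0\le v(0,\cdot)$ for some uniformly continuous function $u_0$, then $u\le v$ on $[0,+\infty)\times\R^N$.
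\end{thm}

We derive it from a geometric estimate, in which the levels $a$ and $b$ need not be ordered.

\begin{thm}[Distance between level sets]\label{thm:dist}
Assume (H1)--(H3). Let $u$ be a bounded subsolution and $v$ a bounded supersolution of \eqref{eq}. For $a,b\in\R$, set
\[
d(t)=\inf\{|x-y|:\ u(t,x)\ge a,\ v(t,y)\le b\},\qquad\inf\emptyset=+\infty .
\]
Then $d(t)\ge e^{-Lt}d(0)$ for all $t\ge0$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:comp}]
Suppose that $a:=u(t,x)>v(t,x)=:b$ at some point. Then $d(t)=0$. But $u(0,x')\ge a$ and $v(0,y')\le b$ imply $u_0(x')-u_0(y')\ge a-b$, so $d(0)>0$ by uniform continuity. This contradicts Theorem~\ref{thm:dist}.
\end{proof}

The non-local part of the proof of Theorem~\ref{thm:dist} is contained in one lemma, which we prove afterwards. It says that the two curvature terms can be replaced by a single number.

\begin{lem}[Cancellation of the curvatures]\label{lem:key}
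Given $m,T,\eta>0$, there are $\alpha_0,C_0>0$ with the following property. Let $U$ be a subsolution, $V$ a supersolution, $\Theta$ a smooth function, $w\in\R^N$ and $0<\alpha\le\alpha_0$. Suppose that
\begin{equation}\label{double}
V(s,y)-U(t,x)+e^{2Lt}|x-y|^2+\alpha\jb{x-w}+\Theta(t,s)
\end{equation}
has a global minimum at a point $(t,x,s,y)$ with $0<t\le T$, $s>0$ and $|x-y|^2\le m$. Set
\[
p=2e^{2Lt}(x-y),\qquad q=p+\alpha\frac{x-w}{\jb{x-w}} .
\]
Then there is $k\in[-C_0,C_0]$ such that
\begin{equation}\label{two}
\partial_t\Theta(t,s)\le c(x)M(q)+k+\frac\eta2,\qquad
-\partial_s\Theta(t,s)\ge c(x)M(p)+k .
\end{equation}
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:dist} when $c$ is bounded]
Suppose that the estimate fails at a time $t_0$. Then there are points $x_0,y_0$ with $u(t_0,x_0)\ge a$ and $v(t_0,y_0)\le b$, and numbers $\eta,m>0$, such that
\[
m_0:=e^{2Lt_0}|x_0-y_0|^2+\eta t_0<m<d(0)^2 .
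\]
We move the origin to $x_0$ and set $T=m/\eta$. Let $0<\alpha<\min(\alpha_0,m-m_0)$, with $\alpha_0$ given by Lemma~\ref{lem:key}. For $n\ge1$, the functions
\[
U_n=-\tfrac1n\,e^{n(a-u)},\qquad V_n=\tfrac1n\,e^{n(v-b)}
\]
are respectively a subsolution and a supersolution. Consider
\[
\Psi(t,x,s,y)=V_n(s,y)-U_n(t,x)+e^{2Lt}|x-y|^2+\alpha\jb{x}+\eta t+n(t-s)^2 .
\]
This function is lower semi-continuous and coercive, so it attains its minimum at a point $(t,x,s,y)$. Since $\Psi(t_0,0,t_0,y_0)\le m_0+\alpha+2/n$, the minimum is less than $m$ for large $n$. The six terms of $\Psi$ are non-negative, so each of them is less than $m$. In particular,
\begin{equation}\label{bounds}
\begin{gathered}
t\le T,\qquad|x-y|^2\le m,\qquad|x|\le m/\alpha,\qquad|t-s|^2\le m/n,\\
u(t,x)\ge a-\frac{\log(nm)}n,\qquad v(s,y)\le b+\frac{\log(nm)}n .
\end{gathered}
\end{equation}

We claim that $t,s>0$ for large $n$, $\alpha$ being fixed. Otherwise $(t,x,s,y)$ converges along a subsequence to some $(0,\bar x,0,\bar y)$. By \eqref{bounds} and semi-continuity, $u(0,\bar x)\ge a$, $v(0,\bar y)\le b$ and $|\bar x-\bar y|^2\le m<d(0)^2$, which is impossible.

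We fix such an $n$ and apply Lemma~\ref{lem:key} with $w=0$ and $\Theta=\eta t+n(t-s)^2$. Since $\partial_t\Theta+\partial_s\Theta=\eta$, subtracting the inequalities \eqref{two} gives
\[
\frac\eta2\le c(x)\,\big(M(q)-M(p)\big).
\]
Here $|q-p|\le\alpha$ and $|p|\le2e^{2LT}\sqrt m$. As $c$ is bounded and $M$ is continuous, this is false for small $\alpha$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:key}]
Let $\Lambda=2e^{2LT}(\sqrt m+1)$ and fix $\delta$ such that $\|\mu\|_\infty\Lambda\omega(\delta)\le\eta/8$. We take $\alpha\le1$, so that $|p|,|q|\le\Lambda$. Set
\[
F=\{z:U(t,x+z)\ge U(t,x)\},\qquad O=\{z:V(s,y+z)>V(s,y)\}.
\]
Freezing $(s,y)$ in \eqref{double} gives a test function for $U$, and freezing $(t,x)$ gives one for $V$. Lemma~\ref{lem:trunc} applies to both and yields
\begin{align*}
\partial_t\Theta+L|p||x-y|&\le c(x)M(q)+I_\delta(F,q)+\eta/8,\\
-\partial_s\Theta&\ge c(y)M(p)+I_\delta(O,p)-\eta/8 .
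\end{align*}
Define $k=(c(y)-c(x))M(p)+I_\delta(O,p)-\eta/8$. We have $|c(y)-c(x)|M(p)\le L|p||x-y|$. Hence $k$ is bounded, by \eqref{unif}, and \eqref{two} holds as soon as $I_\delta(F,q)-I_\delta(O,p)\le\eta/4$. By \eqref{unif} again, $I_\delta(F,q)-I_\delta(F,p)\le\eta/8$ for small $\alpha$. It remains to show that, for small $\alpha$,
\begin{equation}\label{goal}
M(p)\,\big(\nu_\delta(F)-\nu_\delta(O)\big)\le\eta/8 .
\end{equation}

Put $r=\alpha^{1/3}$. If $|x-y|<r$, then $M(p)\le\|\mu\|_\infty\Lambda r$, and \eqref{goal} holds for small $r$ because $\nu_\delta$ is finite. If $|x-y|\ge r$, let
\[
h=r\,\frac{x-y}{|x-y|},\qquad\text{so that}\qquad|x-y|^2-|x-y-h|^2\ge r^2 .
\]
We compare the minimum of \eqref{double} with its value at $(t,x+z,s,y+z+h)$. Since $\jb{\cdot}$ is $1$-Lipschitz and $e^{2Lt}\ge1$, we find
\[
V(s,y+z+h)-V(s,y)\ \ge\ U(t,x+z)-U(t,x)+r^2-r^3|z| .
\]
The right-hand side is positive if $z\in F$ and $|z|<1/r$. Thus
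\[
(F\cap B_{1/r})+h\subset O,
\]
and consequently
\[
\nu_\delta(F)-\nu_\delta(O)\le\nu_\delta(B_{1/r}^c)+\|J_\delta(\cdot-h)-J_\delta\|_{L^1}.
\]
Both terms tend to $0$ as $r=|h|\to0$, and $M(p)\le\|\mu\|_\infty\Lambda$. This proves \eqref{goal}. All the smallness conditions on $\alpha$ depend only on $m,T,\eta$ and on the data of the equation.
\end{proof}

\subsection{Unbounded driving forces}\label{ss:unbdd}

The boundedness of $c$ was used only to neglect $c(x)(M(q)-M(p))$. In general, we absorb this term by dilating time slightly, in a direction which depends on the sign of $c$. We need the following fact: for each $\theta>0$ there is $C_\theta$ such that
\begin{equation}\label{homog}
|M(q)-M(p)|\le\theta M(p)+C_\theta|q-p|\qquad\text{for all }p,q\in\R^N .
\end{equation}
Indeed, $M$ is continuous, $1$-homogeneous and positive on $\Sph$. So there is $\rho>0$ such that the left-hand side is at most $\theta M(p)$ when $|q-p|\le\rho|p|$. Otherwise, it is at most $\|\mu\|_\infty(|p|+|q-p|)\le\|\mu\|_\infty(1+1/\rho)|q-p|$.

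\begin{proof}[Proof of Theorem~\ref{thm:dist} in the general case]
We keep $m,\eta,T,U_n,V_n$ from the previous proof and fix one admissible $\alpha$. Let $0<\beta\le\theta\le1/2$. Below, $C$ denotes constants independent of $\theta$, $\beta$ and $n$. For $w\in\R^N$, set
\[
\gamma(w)=c(w)-c(0),\qquad\chi(w)=\max\big(-1,\min(1,\gamma(w))\big),\qquad\tau(w)=1+\theta\chi(w).
\]
We minimize, over $(t,x,s,y,w)$,
\[
V_n(s,y)-U_n(t,x)+e^{2Lt}|x-y|^2+\alpha\jb{x-w}+\eta t+n\big(\tau(w)t-s\big)^2+\beta\log\jb{w} .
\]
This function is lower semi-continuous and coercive, its terms are non-negative, and it equals $\Psi$ when $w=0$. For large $n$, its minimum is therefore less than $m$. At a minimum point, \eqref{bounds} holds with $x-w$ and $\tau(w)t-s$ in place of $x$ and $t-s$ in the third and fourth bounds, and $|w|\le e^{m/\beta}$. As $\tau\in[1/2,3/2]$, the same compactness argument shows that $t,s>0$ for large $n$, $\theta$ and $\beta$ being fixed.

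We freeze $w$ and apply Lemma~\ref{lem:key} with $\Theta=\eta t+n(\tau(w)t-s)^2$. With $\xi=2n(\tau(w)t-s)$, the inequalities \eqref{two} read
\begin{equation}\label{xi}
\tau(w)\,\xi+\frac\eta2\le c(x)M(q)+k,\qquad\xi\ge c(x)M(p)+k .
\end{equation}
Eliminating $\xi$ gives
\[
\frac\eta2\le c(x)\big(M(q)-M(p)\big)-\theta\chi(w)\big(c(x)M(p)+k\big).
\]
Now $|c(x)-\gamma(w)|\le C$, because $|x-w|\le m/\alpha$, and $\chi\gamma\ge|\gamma|-1$. Hence $\chi(w)c(x)\ge|c(x)|-C$. Since $p$ and $k$ are bounded, we obtain
\begin{equation}\label{gain}
\frac\eta2\le|c(x)|\,\big(|M(q)-M(p)|-\theta M(p)\big)+C\theta .
\end{equation}

Next we use minimality in $w$. The gradient of $\alpha\jb{x-w}+\beta\log\jb w$ with respect to $w$ is $p-q+\beta w/\jb w^2$. When $w$ moves to $w'$, the term $n(\tau(w)t-s)^2$ changes by at most $(\theta\ell T|\xi|+o(1))|w'-w|$. If $|\gamma(w)|>1$, it does not change at all for $w'$ near $w$. We distinguish two cases accordingly.

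If $|\gamma(w)|\le1$, then $|c(x)|\le C$, and \eqref{xi} gives $|\xi|\le C$. Thus $|q-p|\le\beta+\theta\ell T|\xi|\le C\theta$. By continuity of $M$, this contradicts \eqref{gain} for small $\theta$, whatever $\beta\le\theta$ is. We fix $\theta$ so small that this case is excluded and that $C\theta\le\eta/4$ in \eqref{gain}.

If $|\gamma(w)|>1$, then $|q-p|\le\beta/\jb w$, while $|c(x)|\le C\jb w$. By \eqref{gain} and \eqref{homog}, we get $\eta/4\le C\,C_\theta\,\beta$. This is false for small $\beta$, and the proof is complete.
\end{proof}

\section{The level set approach}\label{sec:lsa}

We finally recover \cite[Theorem~6]{imbert}, which says that \eqref{eq} defines a motion of sets. A solution $u$ has initial datum $u_0$ if $u^*(0,\cdot)\le u_0\le u_*(0,\cdot)$. When $u_0$ is uniformly continuous, Theorem~\ref{thm:comp} shows that such a solution is unique and continuous.

\begin{thm}[Consistency]\label{thm:geom}
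Assume (H1)--(H3). Let $u$ and $v$ be solutions of \eqref{eq} with bounded, uniformly continuous initial data $u_0$ and $v_0$. If $\{u_0>0\}=\{v_0>0\}$ and $\{u_0<0\}=\{v_0<0\}$, then for all $t>0$
\[
\{u(t,\cdot)>0\}=\{v(t,\cdot)>0\},\qquad\{u(t,\cdot)<0\}=\{v(t,\cdot)<0\}.
\]
\end{thm}

\begin{proof}
Let $a>0$. The sets $\{u_0\ge a\}$ and $\{v_0\le0\}=\{u_0\le0\}$ are at positive distance, since $u_0$ is uniformly continuous. By Theorem~\ref{thm:dist}, $\{u(t,\cdot)\ge a\}$ and $\{v(t,\cdot)\le0\}$ are disjoint. As $a$ is arbitrary, $\{u(t,\cdot)>0\}\subset\{v(t,\cdot)>0\}$.

Likewise, for $b<0$, the sets $\{u_0\ge0\}=\{v_0\ge0\}$ and $\{v_0\le b\}$ are at positive distance. This gives $\{v(t,\cdot)<0\}\subset\{u(t,\cdot)<0\}$. Exchanging $u$ and $v$ yields the reverse inclusions.
\end{proof}

\end{document}
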